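\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ch}{\mathrm{CH}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\br}{\mathtt{b}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\title{On the crossings of 1-plane Hamiltonian alternating cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claverol, Garc\'{\i}a, Garijo, Seara and Tejel proved that $n$ red and $n$ blue points in general position admit a 1-plane Hamiltonian alternating cycle with at most $n-\max\{\rr,\br\}$ crossings, where $\rr$ and $\br$ count the red and blue runs on the convex hull. We show that $k$ crossings suffice whenever a convex polygon on the points, with no two consecutive blue vertices, contains all the blue points and has $k$ red points in its interior. For a monochromatic hull with $h$ vertices, this lowers the bound from $n-1$ to $n-h$. The new bound is best possible up to $O(k^{2/3})$. For all point sets, we reduce the time needed to attain the old bound from $O(n^2)$ to $O(n\log^2n)$, and we obtain a 1-plane Hamiltonian alternating path with at most $n-\sqrt{2n}+3/2$ crossings. Finally, we give sets that have a Hamiltonian alternating cycle with at most three crossings, although every 1-plane one has at least $n-1$.
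\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{geometric graph}, the vertices are points of the plane and the edges are segments. A \emph{crossing} is a pair of edges whose relative interiors meet. The graph is \emph{plane} if it has no crossings, and \emph{1-plane} if no edge takes part in more than one. On a set of red and blue points, it is \emph{alternating} if each edge has one endpoint of each color. We are interested in how few crossings a 1-plane Hamiltonian alternating cycle or path can have.

Crossings cannot always be avoided, even for paths; see~\cite{CBKL,MV} for bounds on the longest plane alternating path in convex position. Abellanas et al.~\cite{AGHNR} found a plane Hamiltonian alternating path when a line separates the colors, and also when the red points are the vertices of a convex polygon containing the blue ones. Soukup~\cite{S24} allowed further red points \emph{outside} that polygon, and obtained a plane Hamiltonian alternating cycle when the color classes have equal size. Another sufficient condition appears in~\cite{S26}.

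For arbitrary sets with $n$ points of each color, Kaneko, Kano and Yoshimoto~\cite{KKY} constructed a Hamiltonian alternating cycle with at most $n-1$ crossings. Claverol et al.~\cite{CGGST} made the cycle 1-plane and refined the bound. We need some notation to state their theorem, which is our starting point.

Throughout, $S=R\cup B$ consists of $n\geq2$ red and $n$ blue points, no three collinear. Following~\cite{CGGST}, we abbreviate 1-plane Hamiltonian alternating cycle and path as 1-PHAC and 1-PHAP. The \emph{weight} of $X\subseteq S$ is $w(X)=|X\cap B|-|X\cap R|$, and $X$ is \emph{balanced} if $w(X)=0$. A segment is \emph{red}, \emph{blue} or \emph{bichromatic} according to the colors of its endpoints. A \emph{run} is a maximal sequence of consecutive vertices of the convex hull $\ch(S)$ with the same color, and $\rr(S)$, $\br(S)$ are the numbers of red and blue runs. The main theorem of~\cite{CGGST} provides a 1-PHAC with at most
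\begin{equation}\label{eq:old}
n-\max\{\rr(S),\br(S)\}
\end{equation}
crossings, and the cycle is computed there in $O(n^2)$ time and space. This bound is exact in convex position, so it cannot be lowered for every set. On the other hand, it equals $n-1$ for every set with a monochromatic hull, including those of~\cite{S24}, which need no crossings.

Section~\ref{sec:general} contains our main result, Theorem~\ref{the:main}. If a convex polygon with vertices in $S$ and no blue side contains $B$, then there is a 1-PHAC with at most $k$ crossings, where $k$ is the number of red points in its interior. The case $k=0$ contains Soukup's theorem on cycles. Up to exchanging the colors, the result applies whenever $\ch(S)$ does not have both a red and a blue edge, and then it is strictly better than~\eqref{eq:old} unless the colors alternate along the whole hull. Theorem~\ref{the:caps} improves~\eqref{eq:old} for some of the remaining sets. The section ends with two results valid for all sets. A 1-PHAC satisfying~\eqref{eq:old} can be computed in $O(n\log^2n)$ time and linear space, and there is a 1-PHAP with at most $n-\sqrt{2n}+3/2$ crossings. To our knowledge, the best previous bound for paths was~\eqref{eq:old}.

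Section~\ref{sec:convex} shows how far these results can be improved. In convex position, the worst-case number of crossings of an optimal path is $n-\Theta(n^{2/3})$. The same construction shows that Theorem~\ref{the:main} is tight up to $O(k^{2/3})$. We also prove that a single blue hull edge can force $n-1$ crossings on every 1-PHAC, in a set that has a Hamiltonian alternating cycle with at most three. This gives a negative answer to Problem~2 of~\cite{CGGST}, which asks whether some cycle with the fewest crossings is always 1-plane. Section~\ref{sec:open} lists some questions.

\section{1-PHAC and 1-PHAP with few crossings in general position}\label{sec:general}

As in~\cite{AGHNR,S24}, we shall assign a convex region to each side of a polygon and draw a path in each region. We first need paths with prescribed endpoints.

\subsection{Paths with prescribed endpoints}

A point is \emph{beyond} a side of a convex polygon if it lies in the open outer half-plane of that side. The hull of two points is treated as a polygon with two sides. A vertex $y$ of $\ch(Y)$ is \emph{visible} from $x\notin\ch(Y)$ if $xy$ meets $\ch(Y)$ only at $y$.

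\begin{definition}
Let $p\ne q$ be vertices of $\ch(X)$, where $X\subseteq S$. The triple $(X,p,q)$ is {\rm admissible} if one of the following holds.
\begin{itemize}
\item[(i)] Points $p$ and $q$ have the same color, and $X$ has one more point of this color than of the other.
\item[(ii)] Their colors differ, $X$ is balanced, and $p$ or $q$ lies on a bichromatic edge of $\ch(X)$.
\end{itemize}
The {\rm arcs} of the triple are the two paths from $p$ to $q$ along the boundary of $\ch(X)$.
\end{definition}

The next lemma is a variant of Lemma~2 of~\cite{CGGST}, which in turn builds on~\cite{KKY}. Its recursive steps are essentially theirs. We give a full proof because we count crossings differently and shall later use the recursion itself.

\begin{lemma}\label{lem:path}
Let $(X,p,q)$ be admissible, and let one of its arcs have $\gamma$ bichromatic edges. Then there is a 1-PHAP on $X$ from $p$ to $q$ with at most $\lfloor(|X|-1-\max\{\gamma,1\})/2\rfloor$ crossings.
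\end{lemma}

\begin{proof}
Each step draws at most two edges and continues with at most two smaller admissible triples. If $|X|=2$, draw $pq$. Otherwise, let $C_p$ be the set of vertices of $\ch(X\setminus\{p\})$ visible from $p$. They form a boundary path joining the two neighbors of $p$ on $\ch(X)$. Define $C_q$ likewise.

\case{Case 1: $p$ is red and $q$ is blue.}

\case{Case 1.1: $C_p$ has a blue point $b\ne q$, or $C_q$ has a red point other than $p$.}
By symmetry, assume the former. Draw $pb$ and continue with $(X\setminus\{p\},b,q)$.

\case{Case 1.2: there is no such point.}
By admissibility, $pq$ is an edge of $\ch(X)$. The other neighbor $x$ of $p$ is red, and the other neighbor $y$ of $q$ is blue. Let $Y=X\setminus\{p,q\}$. One boundary path of $\ch(Y)$ from $x$ to $y$ is inherited from $\ch(X)$. The other contains a bichromatic edge $p'q'$, with $p'$ red, and $p$ or $q$ is beyond this edge. If only $p$ were, then $q'\in C_p$; if only $q$ were, then $p'\in C_q$. Hence both are. Draw $pq'$ and $qp'$, and continue with $(Y,p',q')$.

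\case{Case 2: $p$ and $q$ have the same color, say red.}

\case{Case 2.1: neither has a red neighbor on $\ch(X)$.}
Draw $pb$ for a neighbor $b$ of $p$, and continue with $(X\setminus\{p\},b,q)$. This triple is admissible since $q$ keeps its blue neighbors.

In the remaining cases we may assume that $p$ has a red neighbor.

\case{Case 2.2: $C_p$ has a blue point.}
Then $C_p$ contains a bichromatic edge. Draw $pb$, where $b$ is its blue endpoint, and continue with $(X\setminus\{p\},b,q)$.

\case{Case 2.3: all points of $C_p$ are red.}
Let $x_1,\ldots,x_N$ be the radial order of the balanced set $X\setminus\{p\}$ around $p$, in either direction. Since $x_1$ and $x_N$ are red, the prefixes of lengths $1$ and $N-1$ have weights $-1$ and $1$. Let $j+1$ be the length of the first prefix of weight $1$. Then $x_j$ and $x_{j+1}$ are blue, and the sets $\{x_1,\ldots,x_j\}$ and $\{x_{j+1},\ldots,x_N\}$ are balanced. Call them $A$ and $A'$ so that $q\in A'$, and let $m$ be the one of $x_j,x_{j+1}$ that is in $A'$. The line $pm$ strictly separates $A$ from $A'\setminus\{m\}$.

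\case{Case 2.3.1: $(A',m,q)$ is admissible.}
Continue with this triple and with $(A\cup\{p,m\},p,m)$, whose hull has the bichromatic edge $pm$.

\case{Case 2.3.2: $(A',m,q)$ is not admissible.}
On $\ch(A')$, the neighbors of $m$ are then blue and those of $q$ are red. As $m\notin C_p$, the segment $pm$ enters $\ch(X\setminus\{p\})$ through a red edge $rr'$, with $r\in A$ and $r'\in A'$. Remove $\ch(A\cup\{m\})$ and $\ch(A')$ from the triangle $rmr'$. What is left is a simple polygon $F$, bounded by $rr'$ and by one boundary path of each hull, going from $m$ to $r$ and to $r'$.

Let $z'$ be the first red vertex of the path from $m$ to $r'$, and let $z$ be its predecessor. The colors of the neighbors of $m$ and $q$ show that $z\ne m$ and $z'\ne q$. In a triangulation of $F$, the triangle on $zz'$ has a third vertex $y$ with the following property:
\begin{equation}\label{eq:y}
\text{$y$ is a vertex of $\ch(A\cup\{m\})$, visible from $z$ and $z'$, and beyond the edge $zz'$ of $\ch(A')$.}
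\end{equation}
Any point satisfying~\eqref{eq:y} belongs to $A$ and can be used below.

Suppose that $y$ is red. The two radially extreme points of $A$ differ in color, so the part of $\ch(A)$ visible from $p$ has a bichromatic edge. Let $b$ be its blue endpoint. Draw $pb$ and $yz$, and continue with $(A,b,y)$ and $(A',z,q)$.

If $y$ is blue, draw $pm$ and $yz'$, and continue with $(A\cup\{m\},m,y)$ and $(A'\setminus\{m\},z',q)$.

\medskip
In every case, the edges drawn and the paths of the new triples form a Hamiltonian alternating path from $p$ to $q$. The relative interiors of those edges avoid the new hulls, and two new hulls share at most a vertex. Thus two edges can cross only if they are drawn in the same step, and the path is 1-plane. Call an edge \emph{single} if it is the only one drawn in its step. If there are $u$ single edges, then $u\ge1$ and there are at most $(|X|-1-u)/2$ crossings.

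It remains to prove by induction that $u\ge\gamma$. Both numbers have the parity of $|X|-1$, so it is enough to obtain $u\geq\gamma-1$. Consider an endpoint of a new triple, other than $p$ and $q$. It is visible from a point of $X$ outside its new hull, or else it lies on the new hull edge $pm$ of Case~2.3.1. Hence its two edges on the new hull are not both edges of $\ch(X)$. It follows that a subpath of the given arc whose vertices all belong to a new triple lies within one arc of that triple.

In Cases~1.1, 2.1 and~2.2, the arc loses one edge and a single edge is drawn. In Case~1.2, the arc is $pq$ or loses only two monochromatic edges. In Case~2.3, the arc loses its first edge, which is red. Since it follows the radial order around $p$, removing at most one more edge leaves at most one subpath in each new triple. Induction gives $u\ge\gamma-1$ in all cases.
\end{proof}

The next lemma shows that red points on one side of the line $pq$ cost nothing if that side has no blue points. For $k=0$, this is the separated situation of~\cite{AGHNR}.

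\begin{lemma}\label{lem:side}
Let $p\ne q$ be vertices of $\ch(X)$, with $p$ red. Suppose that $w(X\setminus\{p,q\})$ is $1$ if $q$ is red, and $0$ if $q$ is blue. If one open side of the line $pq$ has no blue point of $X$ and the other has $k$ red points of $X$, then there is a 1-PHAP on $X$ from $p$ to $q$ with at most $k$ crossings.
\end{lemma}

\begin{proof}
Call the points on the first side \emph{outer} and those on the second \emph{inner}. We use induction on the number of outer points. If there are none, then $pq$ is a hull edge and $(X,p,q)$ is admissible. Since $|X|\le 2k+3$, Lemma~\ref{lem:path} gives the result.

Otherwise, let $m$ be an outer point closest to the line $pq$, so that the triangle $pmq$ is empty. Rotate a line around $m$ so that its intersection $c$ with the segment $pq$ moves from $p$ to $q$. Let $X_p$ and $X_q$ be the parts of $X\setminus\{p,q,m\}$ on the sides of $p$ and $q$. Their weights add up to $2$ if $q$ is red, and to $1$ if $q$ is blue.

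The line $pm$ cannot separate an inner point $x$ from $q$, because $p$ would lie inside the triangle $xmq$. So $X_p$ initially consists of outer points, and $w(X_p)\le0$. Symmetrically, $w(X_q)\le0$ at the end, and then $w(X_p)\ge1$. The points change sides one at a time, so we can stop when $w(X_p)=1$ and the line contains no point of $X$ but $m$.

The points of $X_p$ separated from $q$ by the line $pm$ are outer. The other points of $X_p$ lie in the angle $pmc$ and outside the triangle $pmq$, so they are inner. Hence $(X_p\cup\{p,m\},p,m)$ satisfies the hypotheses, with the same classification into outer and inner points. So does $(X_q\cup\{m,q\},m,q)$. The two paths given by induction lie on opposite sides of the line $mc$, and together they have at most $k$ crossings.
\end{proof}

\subsection{1-plane cycles from enclosing polygons}

The following partition lemma was known for blue points only~\cite{GT,A}, and for $t_i=1$ with all red points outside $P$~\cite[Theorem~3]{S24}. Here the red points may lie anywhere. The regions are those of Aurenhammer's weighted skeleton~\cite{A}, extended to the whole plane.

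\begin{lemma}\label{lem:partition}
Let $P$ be a convex polygon with sides $e_1,\ldots,e_s$, and let $T$ be a finite bicolored set whose blue points are interior to $P$. Let $t_1,\ldots,t_s\ge0$ be integers with sum $w(T)$. Then there are convex sets $Q_i$ and a partition $T=T_1\cup\cdots\cup T_s$ such that:
\begin{itemize}
\item[(i)] $T_i\subseteq Q_i$ and $w(T_i)=t_i$;
\item[(ii)] $Q_i$ contains $e_i$, and every point that is beyond $e_i$ and beyond no other side;
\item[(iii)] for $i\ne j$, the sets $Q_i$ and $Q_j$ lie in opposite closed half-planes of some line.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_i$ be the signed distance to the line through $e_i$, positive inside $P$. Choose $0<\varepsilon<1/s$ such that $d_i(x)/\varepsilon>s\,d_j(x)$ for all $i,j$ and all blue $x\in T$. Let $\Delta$ be the simplex of vectors $\mu\in\mathbb R^s$ with $\mu_i\ge\varepsilon$ and $\sum_i\mu_i=1$. For $\mu\in\Delta$, put
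\[
Q_i(\mu)=\{x\in\mathbb R^2:\ d_i(x)/\mu_i\le d_j(x)/\mu_j\text{ for all }j\}.
\]
These closed convex sets cover the plane and satisfy (ii). They satisfy (iii) because the affine function $d_i/\mu_i-d_j/\mu_j$ has different signs at the midpoints of $e_i$ and $e_j$, and so vanishes exactly on a line. Moreover, some coordinate of $\mu$ is at least $1/s$. Therefore, $Q_i(\mu)$ has no blue point of $T$ when $\mu_i=\varepsilon$.

Let $\mathcal A$ be the polytope of fractional assignments $\alpha=(\alpha_{xi})$, where $\alpha_{xi}\ge0$ and $\sum_i\alpha_{xi}=1$ for each $x\in T$. Write $w_i(\alpha)=\sum_xw(x)\alpha_{xi}$. Let $\mathcal A(\mu)$ consist of the assignments with $\alpha_{xi}=0$ whenever $x\notin Q_i(\mu)$. Let $\Delta(\alpha)$ consist of the vectors of $\Delta$ that minimize $\sum_i\mu_i(w_i(\alpha)-t_i)$. The map
\[
(\mu,\alpha)\longmapsto\Delta(\alpha)\times\mathcal A(\mu)
\]
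on the compact convex set $\Delta\times\mathcal A$ has a closed graph and non-empty convex values. By Kakutani's fixed point theorem, there is a pair with $\mu\in\Delta(\alpha)$ and $\alpha\in\mathcal A(\mu)$.

The numbers $w_i(\alpha)-t_i$ add up to zero. If the $i$th were positive, another would be negative, and minimality would give $\mu_i=\varepsilon$. Then $w_i(\alpha)\le0\le t_i$, a contradiction. Thus $w_i(\alpha)=t_i$ for all $i$.

Take $Q_i=Q_i(\mu)$. The numbers $f_{xi}=w(x)\alpha_{xi}$, for $x\in Q_i$, solve the system
\[
\sum_if_{xi}=w(x),\qquad\sum_xf_{xi}=t_i,
\]
with $f_{xi}\in[0,1]$ for blue $x$ and $f_{xi}\in[-1,0]$ for red $x$. Its matrix is the incidence matrix of a bipartite graph, which is totally unimodular. Hence there is an integer solution within the same bounds. In it, each $x$ has exactly one non-zero $f_{xi}$, and we put $x$ in that $T_i$.
\end{proof}

Suppose that the vertices of $P$ belong to $S$, and that the other points of $S$ are distributed among regions $Q_i$ containing them. Let $X_i$ consist of the endpoints of $e_i$ and the points given to $Q_i$. The common vertex of two sides lies on the line provided by (iii), so both endpoints of $e_i$ are vertices of $\ch(X_i)$. Further, an edge on $X_i$ and an edge on $X_j$ could cross only if both were contained in that line, which general position forbids. Thus, given a 1-PHAP on each $X_i$ between the endpoints of $e_i$, their union is a 1-PHAC on $S$ with no additional crossings.

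\begin{definition}
An {\rm enclosing polygon} of $S$ is a convex polygon with vertices in $S$ that has no blue side and leaves no blue point outside.
\end{definition}

\begin{theorem}\label{the:main}
If $S$ has an enclosing polygon with $k$ red points in its interior, then there is a 1-plane Hamiltonian alternating cycle on $S$ with at most $k$ crossings.
\end{theorem}

\begin{proof}
Let $P$ be the polygon and $T$ the set of points of $S$ that are not its vertices. Put $t_i=1$ if $e_i$ is red, and $t_i=0$ if it is bichromatic. Since $P$ has no blue side, $\sum_it_i$ is the number of its red vertices minus the number of its blue vertices, which equals $w(T)$. Apply Lemma~\ref{lem:partition}.

The points of $T_i$ beyond $e_i$ are outside $P$, and so they are red. Any other point $x\in T_i$ has $d_i(x)>0$. By the definition of $Q_i(\mu)$, it has $d_j(x)>0$ for all $j$, that is, it is interior to $P$. Hence Lemma~\ref{lem:side} gives a 1-PHAP on $X_i$ between the endpoints of $e_i$, with at most as many crossings as there are red points of $T_i$ inside $P$. The union of these paths is the required cycle.
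\end{proof}

Taking $P=\ch(S)$, we obtain the following.

\begin{corollary}\label{cor:hull}
If $\ch(S)$ has $h$ red vertices and no blue edge, then there is a 1-PHAC on $S$ with at most $n-h$ crossings.
\end{corollary}

Here $h\ge\max\{\rr(S),\br(S)\}$, with equality only if the colors alternate along the hull. Blue hull edges can also be allowed when there are enough red points near them.

\begin{theorem}\label{the:caps}
Let $P$ be a polygon spanned by red vertices of $\ch(S)$. Suppose that, for each side $e_i$, the set $K_i$ of points of $S$ beyond $e_i$ has $w(K_i)\le1$. If $f$ of the sets $K_i$ contain no blue vertex of $\ch(S)$, then there is a 1-PHAC on $S$ with at most $n-\br(S)-f$ crossings.
\end{theorem}

\begin{proof}
No point of $S$ is beyond two sides of $P$: it would be beyond two consecutive ones, and their common vertex would be interior to $\ch(S)$. Let $T$ be the set of points inside $P$, and let $t_i=1-w(K_i)\geq0$. Then $\sum_it_i=w(T)$, because $w(S)=0$. Apply Lemma~\ref{lem:partition} and give $T_i\cup K_i$ to $Q_i$.

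The set $X_i$ and the endpoints of $e_i$ form an admissible triple. If $K_i$ contains $\beta_i$ blue runs of $S$, one arc of this triple has $2\beta_i$ bichromatic edges. Lemma~\ref{lem:path} gives a path with at most $|X_i\cap B|-\max\{\beta_i,1\}$ crossings, and these numbers add up to $n-\br(S)-f$.
\end{proof}

\subsection{1-plane cycles and paths on arbitrary sets}\label{subsec:all}

As in~\cite{CGGST}, two paths with the same endpoints give a 1-PHAC on any set $S$. If $\ch(S)$ has a bichromatic edge $pq$, apply Lemma~\ref{lem:path} to $(S,p,q)$, with $\gamma=2\rr(S)-1$, and to $(\{p,q\},p,q)$. If all hull vertices are red, say, sort the other points around one of them, $p$, and let $m$ end the first prefix of weight $1$. Then $m$ is blue, and the line $pm$ has a non-empty balanced set on each side. Apply the lemma to each of these sets together with the endpoints $p,m$. In both cases, the resulting cycle $\mathcal C$ satisfies~\eqref{eq:old}.

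To compute $\mathcal C$, we use the structure of Jacob and Brodal~\cite[Theorem~1]{JB}. It stores a planar set in linear space under insertions and deletions in $O(\log n)$ amortized time, and finds hull tangents from a point and hull neighbors in $O(\log n)$ time.

\begin{theorem}\label{the:algorithm}
For every $S$, a 1-PHAC with at most $n-\max\{\rr(S),\br(S)\}$ crossings can be computed in $O(n\log^2n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
The two initial triples are found by sorting. The recursion has $O(n)$ steps, since every step that does not branch draws an edge.

Represent $(X,p,q)$ by storing $X^\circ=X\setminus\{p,q\}$ in the above structure, and the vertices of $\ch(X^\circ)$ in a balanced search tree with color counts. After a deletion, the new hull vertices are found by neighbor queries. Each point enters the tree at most once, so building a representation for $j$ points and performing all its deletions takes $O(j\log n)$ time.

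The hull of $X^\circ$ and $O(1)$ further points is described by $O(1)$ intervals of the tree, found by binary search. On such a hull, $O(\log n)$ time suffices to find the interval of vertices visible from a point, the interval on one side of a line, or the first vertex of a given color in an interval. Apart from separating $A$ from $A'$ in Case~2.3, each step needs $O(1)$ such queries and deletions. In particular, a point satisfying~\eqref{eq:y} is obtained by intersecting three intervals.

To separate $A$ from $A'$, keep two more copies of the dynamic structure. By tangent queries from $p$ and deletions, one copy lists $x_1,x_2,\ldots$ and the other lists $x_N,x_{N-1},\ldots$; point $q$ is merged in by direct comparison. Advance the two lists in turns until one has weight $1$, and then reinsert the deleted points. If one list reaches weight $1$ after $j+1$ points, the other does so after at most $N-j+1$. Hence the list that stops first cuts off a part of size $j\le N/2$. Delete this part from the old representation and build a new one for it.

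This costs $O(j\log n)$ amortized time, which we charge to the smaller part. Each point is moved to a new representation $O(\log n)$ times, and the time bound follows. If the smaller part is always processed first, the initial sizes of the representations in use decrease geometrically, and the space is linear.
\end{proof}

The cycle $\mathcal C$ has either many single edges or a long sequence of crossings produced by Case~1.2. In a path, such a sequence can be replaced by a zigzag.

\begin{theorem}\label{the:paths}
Every $S$ admits a 1-PHAP with at most $n-\sqrt{2n}+3/2$ crossings.
\end{theorem}

\begin{proof}
Let $\mathcal C$ have $u$ single edges, and so $n-u/2$ pairs of edges drawn together. Let $L$ be the largest number of consecutive steps of Case~1.2. Every maximal sequence of such steps is followed by Case~1.1 or by a two-point triple, and hence by a single edge. So Case~1.2 occurs at most $uL$ times. Case~2.3.2 occurs fewer than $u$ times, because it branches and each leaf of the recursion draws a single edge. Counting edges,
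\[
2n\le u+2uL+2u=u(2L+3).
\]

We claim that there is a 1-PHAP with at most $n-u/2-L$ crossings. If $L=0$, delete any edge. Otherwise, let $(X_i,p_i,q_i)$, $0\le i\le L$, be the triples of a longest sequence, with $p_i$ red. The cycle consists of a path from $q_0$ to $p_0$, the edges $p_iq_{i+1}$ and $q_ip_{i+1}$ for $0\le i<L$, and a path from $q_L$ to $p_L$. Delete all the edges $q_ip_{i+1}$, and add $q_ip_i$ for $0<i<L$. The result is the Hamiltonian alternating path
\[
q_0,\ldots,p_0,\ q_1,p_1,\ \ldots,\ q_{L-1},p_{L-1},\ q_L,\ldots,p_L.
\]
An added edge $q_ip_i$ is a side of $\ch(X_i)$. Every other edge either lies in this hull or has its relative interior outside it, so $q_ip_i$ is not crossed. Since $L$ pairs have been broken, the claim follows. Finally, $u+(2L+3)\ge2\sqrt{u(2L+3)}\ge2\sqrt{2n}$.
\end{proof}

\section{1-PHAC and 1-PHAP for point sets on convex curves}\label{sec:convex}

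\subsection{Convex position and the tightness of the main bound}

For a sequence $z_1,\ldots,z_N$ of colored points, the \emph{height} $H_i$ is the number of red points minus the number of blue points among the first $i$. Given $k\ge1$, let $L=\max\{2,\lceil k^{1/3}\rceil\}$. A \emph{block} is the color sequence $(R^LB^L)^LR^L$, where exponents denote repetition. Concatenate $L$ blocks, and let $W_k$ be the shortest prefix with $k$ red points. It has $O(L^2)$ color changes, and the heights in its $t$th block lie in $[(t-1)L,tL]$.

\begin{lemma}\label{lem:lower}
Let $z_1,\ldots,z_N$ consist of a part colored as $W_k$, then a set $D$ of at most $L^2+3$ blue points, and then a possibly empty tail, in which every point $z_j$ has $H_{j-1}\le-2$. Suppose that any two bichromatic segments whose endpoints interleave in this order cross. Then every Hamiltonian alternating path on these points has at least $k-O(k^{2/3})$ crossings.
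\end{lemma}

\begin{proof}
At least $2k-2$ edges of the path have a red endpoint in $W_k$. It suffices to show that only $O(L^2)$ of them are uncrossed. Discard the $O(L^2)$ edges that meet $D$ or join cyclically consecutive points, and let $z_iz_j$, $i<j$, be a remaining uncrossed edge. Note that $z_i$ is in $W_k$.

Deleting $z_i$ and $z_j$ leaves two non-empty cyclic intervals with no edge between them, and at most two subpaths. Therefore, $z_{i+1},\ldots,z_{j-1}$ are the vertices of an alternating subpath containing an endpoint of the whole path. In particular, $|H_{j-1}-H_i|\le1$. As $H_i\ge0$, point $z_j$ is not in the tail, so it is in $W_k$. Then $z_i$ and $z_{j-1}$ lie in the same block or in consecutive blocks, and $j-i=O(L^2)$. Hence $z_i$ is within $O(L^2)$ positions of an endpoint of the path, and there are $O(L^2)$ such edges.
\end{proof}

\begin{theorem}\label{the:tight}
For all $k\ge1$ and $n\ge k+3$, there is a set $S$ whose hull has $n-k$ vertices, all red, such that every Hamiltonian alternating cycle on $S$ has at least $k-O(k^{2/3})$ crossings.
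\end{theorem}

\begin{proof}
Let $g=n-k-2$. On the parabola $y=x^2$ place, from left to right, a red point $v_0$, points colored as $W_k$, a set $D$ of blue points that brings their number to $k+3$, and red points $v_1,\ldots,v_g$. Put a blue point at the midpoint of $v_iv_{i+1}$ for $1\le i<g$. Listed cyclically from the first point of $W_k$, these points satisfy the hypotheses of Lemma~\ref{lem:lower}. The required crossings are transversal, and so they survive small perturbations.

Add a red point $v$ where the tangents at $v_0$ and $v_1$ meet. Move the midpoints slightly inwards, and perturb the set into general position. There are $n$ points of each color, and the hull vertices are $v_0,v,v_1,\ldots,v_g$. Deleting $v$ from a Hamiltonian alternating cycle leaves a path to which Lemma~\ref{lem:lower} applies.
\end{proof}

Thus Theorem~\ref{the:main} and Corollary~\ref{cor:hull} are asymptotically tight, even for cycles that need not be 1-plane. For paths in convex position, the error term of Lemma~\ref{lem:lower} has the right order.

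\begin{theorem}\label{the:convex}
Every $S$ in convex position admits a 1-PHAP with $n-\Omega(n^{2/3})$ crossings. For every $n$, there is such a set on which all Hamiltonian alternating paths have at least $n-O(n^{2/3})$ crossings.
\end{theorem}

\begin{proof}
For the second statement, complete $W_n$ with blue points and apply Lemma~\ref{lem:lower}.

For the first, number $S$ cyclically so that all heights are non-negative. Call $z_iz_j$, $i<j$, a \emph{level chord} if $z_i$ is red, $z_j$ is blue and $H_i=H_{j-1}$. Suppose that there are $M$ nested level chords $r_tb_t$ with distinct endpoints, numbered from the outside in. They divide the other points into balanced sets $Y_0,\ldots,Y_M$. By Lemma~\ref{lem:path}, we can go from $r_1$ to $b_1$ through $Y_0$, from $b_t$ to $b_{t+1}$ through $Y_t\cup\{r_{t+1}\}$ for $1\le t<M$, and, if $Y_M\neq\emptyset$, from $b_M$ through $Y_M$ to one of its blue points. The chords separate these paths. The first path has at least one single edge and the next $M-1$ have at least two each, so there are at most $n-M$ crossings.

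Let $n$ be large and $G=n^{2/3}$. If $\rr(S)\ge G$, use~\eqref{eq:old}. If the maximum height is at least $G$, join the first ascent to each height with the last descent from it. This gives at least $G$ nested level chords.

Otherwise, let $\ell=\lfloor n^{1/3}/10\rfloor$ and consider the \emph{bands} $[t\ell,(t+1)\ell]$. A \emph{passage} is a stretch of points along which the height goes from one end of a band to the other, staying strictly inside in between. A red run of size $a$ contains at least $a/\ell-2$ upward passages, so there are at least $n/\ell-2G$ of them. Pair each with the next downward passage of its band. Each of the fewer than $2G$ color changes lies inside at most one passage. Hence at least $n/\ell-4G\ge n/(2\ell)$ pairs consist of two monochromatic passages.

At most $G/\ell$ bands have passages, so some band has $s\ge n^{1/3}/2$ such pairs. For $t\le s/2$, join the upward passage of the $t$th pair to the downward passage of the $(s+1-t)$th pair by $\ell$ level chords. We obtain $\ell\lfloor s/2\rfloor=\Omega(n^{2/3})$ nested level chords.
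\end{proof}

\subsection{Two parallel arcs}

We finally show that blue hull edges cannot simply be allowed in Corollary~\ref{cor:hull}. Let $\delta=n-1/2$, and let $S_n$ consist of the blue points $b_i=(i,i^2)$ and the red points $r_i=(i,i^2-\delta)$, for $1\le i\le n$. Three collinear points would give $(j-i)(j-l)=\pm\delta$ for some integers $i,j,l$, so $S_n$ is in general position. Its hull vertices are $r_1,\ldots,r_n,b_n,b_1$.

\begin{theorem}\label{the:arcs}
For $n\ge5$, the set $S_n$ has a Hamiltonian alternating cycle with at most three crossings, but every 1-PHAC on $S_n$ has at least $n-1$ crossings.
\end{theorem}

\begin{proof}
For $i\ne j$, the line $b_ir_j$ meets the parabola $y=x^2$ at the abscissas $i$ and $\xi=j-\delta/(j-i)$.

The path $b_1r_1b_2r_2\cdots b_nr_n$ is plane. For the closing edge $b_1r_n$ we have $n-2<\xi<n-1$, so only $b_{n-1}$ and $b_n$ lie above its line. It can therefore cross only $r_{n-2}b_{n-1}$, $b_{n-1}r_{n-1}$ and $r_{n-1}b_n$.

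Now let $C$ be a 1-PHAC. For an edge $e=b_ir_j$, let $\Gamma_e$ be the curve formed by $e$, the open vertical ray above $b_i$, and the open vertical ray below $r_j$. It divides the plane into a left and a right side, and no edge meets its lower ray. Call $e$ \emph{long} if it passes above some blue point. In this case $\xi$ lies between $i$ and $j$, and the part of $e$ above the parabola $y=x^2$ is a chord over the open interval $I_e$ with ends $i$ and $\xi$.

Suppose that $C$ has long edges, and choose one, $e=b_ir_j$, with $I_e$ as long as possible. By symmetry, assume that $i<j$. If an edge $f$ meets the upper ray of $\Gamma_e$, then $f$ is long and $i\in I_f$. Since $I_f$ is not longer than $I_e$, the ends of the two intervals interleave, and so $f$ crosses $e$. Thus every edge joining the two sides of $\Gamma_e$ crosses $e$, and there is at most one such edge. The path $C-\{b_i,r_j\}$ therefore visits the points on the left side consecutively, and their numbers of red and blue points differ by at most one.

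However, the left side has $j-1$ red and $\lfloor\xi\rfloor-1$ blue points. Since $\delta>j-i$, we have $\xi<j-1$, and the difference is at least two. This contradiction shows that $C$ has no long edge.

Consequently, no edge meets the rays of any curve $\Gamma_e$. For $e=b_ir_j$, the left side consists of the points $b_l$ with $l<i$ and the points $r_l$ with $l<j$. Unless $e$ is $b_1r_1$ or $b_nr_n$, both sides are non-empty, and the path $C-\{b_i,r_j\}$ must cross $e$. Hence at least $2n-2$ edges are crossed.
\end{proof}

\begin{remark}
No Hamiltonian alternating cycle on $S_n$ with the fewest crossings is 1-plane, which settles Problem~2 of~\cite{CGGST}. Note also that $b_j$ is outside $\ch(R)$ exactly when $(j-1)(n-j)<\delta$. For $n\geq6$, the polygon $\ch(R)$ thus has no red point inside and misses only four blue points. So the requirement in Theorem~\ref{the:main} that the polygon contain $B$ cannot be dropped at a bounded cost per missed point.
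\end{remark}

\section{Open questions}\label{sec:open}

We have not determined the second-order term for a monochromatic hull. For instance, when the hull is a triangle, the worst case lies between $n-O(n^{2/3})$ and $n-3$.

\begin{problem}
Decide whether the bound of Theorem~\ref{the:main} can be lowered to $k-\Omega(k^{2/3})$.
\end{problem}

For paths in general position, Theorems~\ref{the:paths} and~\ref{the:convex} leave a gap between the exponents $1/2$ and $2/3$.

\begin{problem}
Decide whether every $S$ admits a 1-PHAP with $n-\Omega(n^{2/3})$ crossings.
\end{problem}

The algorithm of Theorem~\ref{the:algorithm} guarantees only the bound~\eqref{eq:old}, and our proof of Lemma~\ref{lem:partition} relies on a fixed point.

\begin{problem}
Given an enclosing polygon, compute a cycle as in Theorem~\ref{the:main} in near-linear time.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGHNR} M.~Abellanas, J.~Garc\'{\i}a, G.~Hern\'andez, M.~Noy and P.~Ramos. Bipartite embeddings of trees in the plane. \emph{Discrete Appl. Math.} 93 (1999), 141--148.

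\bibitem{A} F.~Aurenhammer. Weighted skeletons and fixed-share decomposition. \emph{Comput. Geom.} 40 (2008).

\bibitem{CGGST} M.~Claverol, A.~Garc\'{\i}a, D.~Garijo, C.~Seara and J.~Tejel. On Hamiltonian alternating cycles and paths. \emph{Comput. Geom.} 68 (2018). arXiv:1603.06764.

\bibitem{CBKL} E.~Cs\'oka, Z.~L.~Bl\'azsik, Z.~Kir\'aly and D.~Lenger. Upper bounds for the necklace folding problems. \emph{J. Combin. Theory Ser. B} 157 (2022).

\bibitem{GT} A.~Garc\'{\i}a and J.~Tejel. Dividiendo una nube de puntos en regiones convexas. \emph{Actas VI Encuentros de Geometr\'{\i}a Computacional}, 1995.

\bibitem{JB} R.~Jacob and G.~S.~Brodal. Dynamic planar convex hull. arXiv:1902.11169. Conference version in \emph{Proc. FOCS 2002}.

\bibitem{KKY} A.~Kaneko, M.~Kano and K.~Yoshimoto. Alternating Hamilton cycles with minimum number of crossings in the plane. \emph{Internat. J. Comput. Geom. Appl.} 10 (2000).

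\bibitem{MV} W.~Mulzer and P.~Valtr. Long alternating paths exist. \emph{Proc. SoCG 2020}, article 57.

\bibitem{S24} J.~Soukup. Bicolored point sets admitting non-crossing alternating Hamiltonian paths. arXiv:2404.06105, 2024.

\bibitem{S26} J.~Soukup. Existence of alternating Hamiltonian paths on specific bicolored point sets. arXiv:2611.19433, 2026.

\end{thebibliography}
\end{document}
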